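# The plethystic formula for $Q_{km,kn}$ at $t=1/q$ from one constant term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garsia, Leven, Wallach and Xin showed that at $t=1/q$ the operator $Q_{km,kn}$ is a scalar multiple of a single plethystic operator $D_{km,kn}$. The heart of their result is a formula for the commutator $[D_{c,d},D_{a,b}]$. We show, using only the product rule, that it suffices to apply both sides of that formula to $1$ and compare constant terms. The comparison is a finite geometric sum. The proof is self-contained and covers all integer indices allowed in the original statement.

## 1. The theorem

Let $\Lambda$ be the ring of symmetric functions in an alphabet $X$, with power sums $p_j$ and elementary symmetric functions $e_r$. The coefficient field is $\mathbb Q(q,t)$, or $\mathbb Q(q)$ once we set $t=1/q$. In plethystic notation, $p_j[A]$ is obtained by raising every variable in $A$, including $q,t,z$, to the $j$-th power. We write $|_{z^v}$ for the coefficient of $z^v$, and put

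$$M=(1-q)(1-t),\qquad [u]_q=\frac{1-q^u}{1-q}\quad(u\in\mathbb Z).$$

For $v\in\mathbb Z$ define

$$D_vF=F[X+M/z]\sum_{r\ge0}(-z)^re_r[X]\,\Big|_{z^v}.$$

The operators $Q_{u,v}$ of [BGLX, GLWX] originate in the elliptic Hall algebra of Burban and Schiffmann [BS]. They are defined recursively, starting from $Q_{1,0}=D_0$ and $Q_{0,1}=$ multiplication by $-e_1$. For $u,v\ge1$, choose a lattice point $(a,b)$ of $[0,u]\times[0,v]$ that is strictly below the diagonal and as close to it as possible. Then set

$$Q_{u,v}=\frac1M\,[Q_{c,d},Q_{a,b}],\qquad (c,d)=(u,v)-(a,b).\tag{1}$$

For $v=0$ and $u\ge2$ the rectangle degenerates. In that case we use (1) with $(a,b)=(1,-1)$ and $Q_{1,-1}=D_{-1}$, following the rule $Q_{1,v}=D_v$ of [GLWX, (I.6)].

At $t=1/q$, define for integers $u,v$

$$D_{u,v}F=F\big[X+M[u]_q/z\big]\sum_{r\ge0}(-z)^re_r\big[[u]_tX\big]\,\Big|_{z^v}.$$

The main result of [GLWX] consists of the following statements, which are Theorems I.1–I.3 there.

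**Theorem 1.** *Let $a,b,c,d$ be integers with $a$, $c$ and $a+c$ nonzero. At $t=1/q$,*

$$\frac1M\,[D_{c,d},D_{a,b}]=q^{1+bc}\,\frac{[a]_q[c]_q}{[a+c]_q}\,\frac{1-q^{ad-bc}}{1-q}\,D_{a+c,b+d}.$$

**Theorem 2.** *Let $m\ge1$ and $n\ge0$ be coprime, let $k\ge1$, and put $(u,v)=(km,kn)$. Whatever choices are made in (1),*

$$q^{\frac{(u-1)(v-1)+k-1}{2}}\,Q_{u,v}\Big|_{t=1/q}=q^{(u-1)v}\,\frac{[k]_q}{[u]_q}\,D_{u,v}.\tag{2}$$

*In particular, applying both sides to the constant $(-1)^v$ gives*

$$q^{\frac{(u-1)(v-1)+k-1}{2}}\,Q_{u,v}\,(-1)^v\Big|_{t=1/q}=\frac{[k]_q}{[u]_q}\,e_v\big[X[u]_q\big].\tag{3}$$

## 2. Earlier proofs, and what is new

Theorem 2 follows from Theorem 1 by an induction, so the difficulty lies in Theorem 1. We know of three earlier routes to it.

1. **Direct expansion** [GLWX, §1]. Both products of operators are applied to a general $F$. The result is split into four triple sums, which are reindexed and recombined.

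2. **Operator product expansion** [GLWX, §5]. Both products are written as constant terms of one expression in two variables, expanded in two different fields of iterated Laurent series. Partial fractions isolate two poles, and the contribution of each is identified with a multiple of $D_{a+c,b+d}$. This is the usual vertex operator calculation, and it can also be written with formal delta functions. It is the simplest earlier self-contained proof that we know.

3. **Fermions.** Up to normalization, Theorem 1 is the vertex operator representation of the Lie algebra of the quantum torus, studied by Golenishcheva-Kutuzova and Lebedev [GL]; see also [BG, §3]. Lascoux and Thibon [LT, §3.3] derive the relation by a short calculation. They rely on the boson–fermion correspondence and the vertex operator formula for $\widehat{\mathfrak{gl}}_\infty$ [K, Ch. 14], which contain the difficulty. The version in finitely many variables in [GLWX, §4] applies only to $D_{u,v}$ with $v\ge0$.

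**What is new** is the reduction of Theorem 1 to a scalar identity. The differences between its two sides span a space of operators that is stable under commutators with all $p_j$ and $\partial/\partial p_j$. Such a space is zero as soon as each of its elements sends $1$ to a polynomial without constant term.

This removes the main calculation of routes 1 and 2, because a product of two $D$'s is never evaluated on a general $F$. We need no two-variable series, comparison of expansions, partial fractions, delta functions, fermions or Schur functions. Of the operator product expansion, only the Taylor coefficients of its scalar factor remain.

The ingredients are classical. Lemma 3 below is a form of the irreducibility of the Fock representation of the Heisenberg algebra. The idea that commutators with this algebra determine a vertex operator goes back to Lepowsky and Wilson [LW]; see also [K, §14.5]. Relation (6) is standard and appears in [LT, §3.2]. Morton and Samuelson [MS] also derive relations of this shape from special cases, in a skein algebra and by a different induction. To our knowledge, the reduction given here has not been used before to prove Theorem 1. None of these references is needed below.

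## 3. Proof of Theorem 1

From now on $t=1/q$, so $M=-(1-q)^2/q$. Put $y_j=p_j/(1-q^{-j})$. Then $\Lambda=\mathbb Q(q)[y_1,y_2,\dots]$, graded by $\deg y_j=j$. We have

$$p_j\big[M[u]_q\big]=(1-q^{-j})(1-q^{uj}),\qquad p_j\big[[u]_tX\big]=(1-q^{-uj})\,y_j.$$

Since $\sum_r(-z)^re_r=\exp(-\sum_j p_jz^j/j)$, the definition of $D_{u,v}$ reads

$$D_{u,v}F=\exp\Big(\sum_{j\ge1}(q^{-uj}-1)\frac{y_jz^j}{j}\Big)\;F\Big(\big(y_j+(1-q^{uj})z^{-j}\big)_{j\ge1}\Big)\,\Big|_{z^v}.\tag{4}$$

This is a coefficient of a power series times a polynomial in $z^{-1}$, so it is a finite sum. The operator $D_{u,v}$ is homogeneous of degree $v$, and $D_{u,0}1=1$.

For $u\ne0$ put $L_{u,v}=D_{u,v}/(1-q^u)$. After division by $-q[a]_q[c]_q$, Theorem 1 becomes

$$[L_{c,d},L_{a,b}]=(q^{ad}-q^{bc})\,L_{a+c,b+d}.\tag{5}$$

For $j\ge1$, let $P_j$ be multiplication by $y_j$, and let $P_{-j}=j\,\partial/\partial y_j$. For a linear operator $A$ on $\Lambda$, let $\langle A\rangle$ be the constant term of the polynomial $A1$.

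**Lemma 3.** *Let $V$ be a vector space of linear operators on $\Lambda$ such that $[P_j,V]\subseteq V$ for all $j\ne0$. If $\langle A\rangle=0$ for all $A\in V$, then $V=0$.*

*Proof.* For $j\ge1$ we have $P_{-j}(A1)=[P_{-j},A]1$. So the space $\{A1:A\in V\}$ is closed under partial differentiation. Its elements have constant term zero, hence all their Taylor coefficients vanish. Thus $V$ kills $1$.

Next, $A(y_jF)=y_jAF-[P_j,A]F$. So if $V$ kills $F$, it kills $y_jF$. Hence $V$ kills every monomial. ∎

Fix $a,c$ with $a$, $c$, $a+c$ nonzero, and put

$$C_{b,d}=[L_{c,d},L_{a,b}]-(q^{ad}-q^{bc})L_{a+c,b+d}\qquad(b,d\in\mathbb Z).$$

We check the two hypotheses of Lemma 3 for the span $V$ of the $C_{b,d}$.

### Step 1. $V$ is stable under commutators with the $P_j$

For every $j\ne0$,

$$[P_j,L_{u,v}]=(q^{uj}-1)\,L_{u,v+j}.\tag{6}$$

Indeed, let $j\ge1$. Replacing $F$ by $y_jF$ in (4) inserts the factor $y_j+(1-q^{uj})z^{-j}$, which gives (6) for $j$. Applying $P_{-j}$ to the exponential in (4) multiplies it by $(q^{-uj}-1)z^j$, so the product rule gives (6) for $-j$.

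Now consider the following linear condition on a family of operators $A_{b,d}$:

$$[P_j,A_{b,d}]=(q^{aj}-1)A_{b+j,d}+(q^{cj}-1)A_{b,d+j}\qquad(j\neq0).\tag{7}$$

The family $[L_{c,d},L_{a,b}]$ satisfies (7), by (6) and the Jacobi identity. The family $q^{ad}L_{a+c,b+d}$ satisfies it by (6), because

$$(q^{aj}-1)+(q^{cj}-1)q^{aj}=q^{(a+c)j}-1.$$

By symmetry, so does $q^{bc}L_{a+c,b+d}$. Hence $C_{b,d}$ satisfies (7), and $[P_j,V]\subseteq V$.

### Step 2. $\langle C_{b,d}\rangle=0$

Since $C_{b,d}$ has degree $b+d$, we may assume $d=-b$. The case $b=0$ holds because $L_{a,0}$ and $L_{c,0}$ act on $1$ by scalars. Exchanging $(a,b)$ with $(c,d)$ negates both sides of (5), so we may assume $b>0$. Then $L_{c,-b}1=0$, and we must show that

$$\langle L_{c,-b}L_{a,b}\rangle=\frac{q^{-ab}-q^{bc}}{1-q^{a+c}}.\tag{8}$$

By (4), $D_{c,-b}$ sends a homogeneous polynomial of degree $b$ to its value at $y_j=1-q^{cj}$. Apply this to $D_{a,b}1$. We find that $\langle D_{c,-b}D_{a,b}\rangle$ is the coefficient of $z^b$ in

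$$
\begin{aligned}
\exp\Big(\sum_{j\ge1}(q^{-aj}-1)(1-q^{cj})\frac{z^j}{j}\Big)
&=\frac{(1-z)(1-q^{c-a}z)}{(1-q^{-a}z)(1-q^cz)}\\
&=1+\frac{(1-q^a)(1-q^c)\,q^{-a}z}{(1-q^{-a}z)(1-q^cz)}.
\end{aligned}
$$

Dividing by $(1-q^a)(1-q^c)$ gives

$$\langle L_{c,-b}L_{a,b}\rangle=q^{-a}\sum_{i=0}^{b-1}q^{-ai}\,q^{c(b-1-i)}=\frac{q^{-ab}-q^{bc}}{1-q^{a+c}},$$

which is (8).

By Lemma 3, $V=0$. This proves (5), and with it Theorem 1. ∎

## 4. Proof of Theorem 2

As in [GLWX], we use induction along the recursion (1). The normalization $L_{u,v}$ lets us treat coprime and non-coprime pairs together.

In the power sum basis, the operators $Q_{u,v}$ have matrix entries in $\mathbb Q[q,t,M^{-1}]$. Since $M\neq0$ at $t=1/q$, we may specialize before running the recursion.

Put $L_{0,1}=P_1$. By (6), relation (5) also holds when $(c,d)=(0,1)$ and $a\neq 0$. We claim that

$$Q_{u,v}=q^{\varepsilon(u,v)}(1-q^k)\,L_{u,v},\qquad k=\gcd(u,v),\quad \varepsilon(u,v)=\frac{uv+u-v-k}{2}.\tag{9}$$

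**Initial values.** We have $\varepsilon(1,v)=0$ and $D_v=D_{1,v}=(1-q)L_{1,v}$, which gives (9) for $Q_{1,0}$ and $Q_{1,-1}$. We also have $\varepsilon(0,1)=-1$ and $q^{-1}(1-q)y_1=-e_1$, which gives (9) for $Q_{0,1}$.

**Induction step.** Let $(u,v)=(km,kn)=(a,b)+(c,d)$ be a splitting used in (1). We first check that $an-bm=1$.

If $n=0$, this is immediate from $m=1$ and $(a,b)=(1,-1)$. If $n\ge1$, then for lattice points below the diagonal, $an-bm$ is a positive integer proportional to the distance from the diagonal. The value $1$ is attained in the rectangle: take $1\le a\le m$ with $an\equiv1\pmod m$, and $b=(an-1)/m$. So every closest point has $an-bm=1$.

It follows that $dm-cn=1$ and $ad-bc=k$. In particular $(a,b)$ and $(c,d)$ are coprime pairs. Moreover $a\ge1$, and either $c\ge1$ or $(c,d)=(0,1)$. So (5) applies, and the induction hypothesis gives

$$
\begin{aligned}
Q_{u,v}&=\frac{(1-q)^2}{M}\,q^{\varepsilon(a,b)+\varepsilon(c,d)}\,(q^{ad}-q^{bc})\,L_{u,v}\\
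&=q^{1+bc+\varepsilon(a,b)+\varepsilon(c,d)}\,(1-q^k)\,L_{u,v}.
\end{aligned}
$$

Twice the last exponent is

$$ab+cd+2bc+u-v=uv-(ad-bc)+u-v=2\varepsilon(u,v).$$

This proves (9).

Equation (9) is equation (2), because

$$(1-q^k)L_{u,v}=\frac{[k]_q}{[u]_q}D_{u,v},\qquad \varepsilon(u,v)+\frac{(u-1)(v-1)+k-1}{2}=(u-1)v.$$

Finally, $[u]_t=q^{-(u-1)}[u]_q$, so the definition of $D_{u,v}$ gives

$$D_{u,v}\,(-1)^v=e_v\big[[u]_tX\big]=q^{-(u-1)v}\,e_v\big[X[u]_q\big].$$

Together with (2), this proves (3). ∎
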